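# Kink trains in the θ-equation: an exact spacing law and zero topological entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauthier, Rademacher and Ulbrich proved that the distances between finitely many kinks of the θ-equation become ordered and diverge. We determine all kink positions up to $o(1)$, for finite and for infinite trains with a leading kink, under a sharp growth condition on the data. The only trace left by the data is one common translation. We also prove that every time-invariant measure is carried by equilibria and periodic orbits. Hence the equation has zero topological entropy, unlike the Greenberg–Hastings automaton.

## 1. Introduction

Consider
$$u_t=u_{xx}+f(u),\qquad x\in\mathbb R,\tag{1}$$
with $f$ smooth and $2\pi$-periodic. The excitable case is:

**(H)** $f(0)=0$, $f'(0)<0$, $\int_0^{2\pi}f>0$, and for some $\vartheta$ we have $f<0$ on $(0,\vartheta)$ and $f>0$ on $(\vartheta,2\pi)$.

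The main example is the θ-equation of [PRU]: $f(u)=\cos(u+\Theta_0)+f_0$, with $0<f_0<1$ and $\Theta_0=\arccos(-f_0)$.

Under (H) there is a unique *kink* $\varphi(x-ct)$ with $c>0$, $\varphi'<0$, $\varphi(-\infty)=2\pi$, $\varphi(0)=\pi$ and $\varphi(\infty)=0$. Let $\mu>0$ solve $\mu^2+c\mu+f'(0)=0$, and put $\nu=\mu+c$. There are $a,b>0$ such that
$$2\pi-\varphi(y)=ae^{\mu y}+O(e^{2\mu y})\ \ (y\to-\infty),\qquad \varphi(y)=be^{-\nu y}+O(e^{-2\nu y})\ \ (y\to\infty),$$
and these expansions may be differentiated. Set
$$\kappa=\frac{ab\,\mu\nu(\mu+\nu)}{\int_{\mathbb R}e^{cy}\varphi'(y)^2\,dy}.$$

### Previous results

*Kink positions.* Fife and McLeod [FM] proved that a solution lying between two translates of the kink converges uniformly to a translate of it. Poláčik [P] and Risler [R] proved that bounded front-like solutions approach a finite stack of fronts whose distances diverge.

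Using Ei's reduction [E], Pauthier, Rademacher and Ulbrich proved that, for finitely many kinks, the distances become ordered and diverge with bounded differences [PRU, Theorems 13 and 18]. They conjectured that a certain equilibrium attracts all solutions of their reduced angular system, and proved its local stability. For infinite trains they proved asymptotic equidistance in the spatially periodic case [PRU, Proposition 28]. Exact logarithmic laws for finitely many solitons are known for other equations [CMY, JL].

*Complexity.* The Greenberg–Hastings automaton has positive topological entropy, generated by colliding pulses [DS, KRU]. The authors of [PRU] argued heuristically that this does not carry over to (1). They asked whether all collision sequences of the automaton can be realized by (1), up to rescaling time [PRU, §5.2].

The energy method of Gallay and Slijepčević [GS] handles bounded solutions, but not solutions that keep winding when $\int_0^{2\pi}f\ne0$. Slijepčević [S1, S2, S3] proved Poincaré–Bendixson theorems for measures invariant in both space and time, and the vanishing of space-time entropy. Space-time entropy also vanishes for every cellular automaton, so it does not distinguish the two models.

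### New results

**Theorem A.** *Assume (H) and let $n\ge1$. Let $u_0$ be continuous and satisfy, for some $C>0$ and $0<k<c$,*
$$-C\le u_0(x)\le C(1+e^{-kx}),\qquad \liminf_{x\to-\infty}u_0>\vartheta+2\pi(n-1),$$
$$\vartheta-2\pi<\liminf_{x\to\infty}u_0\le\limsup_{x\to\infty}u_0<\vartheta .$$
*Then there is $x_0\in\mathbb R$ such that, with*
$$X_j(t)=ct+x_0-\frac1\mu\log\frac{(\kappa t)^{j-1}}{(j-1)!},$$
*the solution of (1) satisfies*
$$\lim_{t\to\infty}\ \sup_{x\in\mathbb R}\Big|\min\{u(x,t),2\pi n\}-\sum_{j=1}^n\varphi(x-X_j(t))\Big|=0.\tag{2}$$
*For $1\le j\le n$ and large $t$, the equation $u(\xi,t)=(2j-1)\pi$ has exactly one solution $\xi_j(t)$, and $\xi_j-X_j\to0$. In particular,*
$$\xi_j(t)-\xi_{j+1}(t)=\frac1\mu\log\frac{\kappa t}{j}+o(1)\qquad(1\le j<n).\tag{3}$$
*The growth condition is sharp: (2) can fail if $k=c$.*

No monotonicity or initial separation is required. If $u_0(-\infty)=+\infty$, there are infinitely many kinks and (3) holds for each fixed $j$. Formula (3) contains the divergence, the ordering and the bounded differences of [PRU]. It shows that the $j$-th gap minus the $(j+1)$-th tends to $\mu^{-1}\log(1+1/j)$.

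For the second theorem we identify $u$ with $u+2\pi$ and use the topology of locally uniform convergence, the analogue of the product topology for automata.

- A solution is *rotating* if $u(x,t+T)=u(x,t)+2\pi$ for some $T\neq0$. It is then a periodic orbit.
- A *wave train* is a rotating solution $\Theta(t-\lambda x)$ with $\Theta$ strictly monotone. Under (H) these are the equidistant trains.
- $\mathcal E_M$ is the space of solutions on $\mathbb R^2$ with $|u_x|\le M$.
- For $d\in\mathbb N$, $\mathcal X_d$ is the set of continuous functions with $|u_0(x)-u_0(x')|\le2\pi d$ whenever $|x-x'|\le1$.

Every arrangement of kink and antikink steps with distances bounded below lies in some $\mathcal X_d$. Comparing $u(\cdot+y,t)$ with $u\pm2\pi d$ shows that $\mathcal X_d$ is forward invariant. Duhamel's formula then gives $|u_x|\le M(d)$ for $t\ge1$. Hence the closure $\mathcal K_d$ of the time-one image of $\mathcal X_d$ is compact, and (1) defines a continuous semiflow on it.

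**Theorem B.** *Let $f$ be any real-analytic $2\pi$-periodic function.*

1. *Every probability measure on $\mathcal E_M$ invariant under time translations is carried by equilibria and rotating solutions.*
2. *If it is also invariant under space translations, it is carried by equilibria and wave trains.*
3. *The semiflow on $\mathcal K_d$ has zero topological entropy for every $d$.*

The main point is that part 1 assumes no spatial invariance.

**Corollary C.** *Let $u$ solve the θ-equation with $u_0\in\mathcal X_d$.*

1. *The fraction of times $t\in[0,L]$ at which $u(\cdot,t)$ lies in a given neighbourhood of the equilibria and rotating orbits tends to $1$ as $L\to\infty$.*
2. *Suppose that $u_0$ is first nonincreasing and then nondecreasing, with minimum $0$ and $u_0(\pm\infty)=\infty$. Define the collisions $(p_j,t_j)$ by $u(p_j,t_j)=\min u(\cdot,t_j)=(2j-1)\pi$. If $p_j$ and $t_{j+1}-t_j$ are bounded, then*
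$$\frac1J\sum_{j\le J}\big(|p_{j+1}-p_j|+|t_{j+2}-2t_{j+1}+t_j|\big)\to0\qquad(J\to\infty).$$

The automaton can have all its collisions at one site, with two alternating waiting times. Corollary C therefore answers the realization question of [PRU] negatively for data whose distances are bounded below.

**Remark.** The conjecture on the reduced system has a short proof, which also explains (3). That system is $\delta_1'=e^{-\delta_1}$ and $\delta_j'=e^{-\delta_j}-e^{-\delta_{j-1}}$. The discrete Cole–Hopf substitution $y_0=1$, $y_j=e^{\delta_1+\dots+\delta_j}$ gives $y_j'=y_{j-1}$. So $y_j$ is a polynomial with leading term $t^j/j!$, and $e^{-\delta_j}=y_{j-1}/y_j\sim j/t$. The direction of $(e^{-\delta_j})_{j\le n}$ thus always converges to that of $(1,\dots,n)$, as conjectured. The proof of Theorem A does not use the reduced system.

## 2. Proof of Theorem A

Put $v(z,t)=u(z+ct,t)$, so that
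$$\mathcal Nv:=v_t-v_{zz}-cv_z-f(v)=0.$$
Comparison gives $u\le C(1+e^{-k(x-kt)})+t\|f\|_\infty$. With $\epsilon_0=c-k>0$ this yields
$$v(z,t)\le C_0t\qquad(z\ge-\epsilon_0t,\ t\ge1).\tag{4}$$

We first construct an approximate solution with $N$ kinks. We then attach to it an unbounded supersolution that holds back all further kinks. In these constructions $t$ is large and constants may depend on $N$.

### 2.1. An approximate solution

Let $\mathcal L=\partial_y^2+c\partial_y+f'(\varphi)$ and $\psi=ae^{\mu y}$, and put
$$G=\mathcal L\psi=ae^{\mu y}\big(f'(\varphi)-f'(0)\big).$$
Since $\mathcal L\varphi'=0$,
$$\int e^{cy}\varphi'G\,dy=\big[e^{cy}(\varphi'\psi'-\varphi''\psi)\big]_{-\infty}^{\infty}=-ab\nu(\mu+\nu).$$
So $F=G+(\kappa/\mu)\varphi'$ satisfies $\int e^{cy}\varphi'F=0$. Define
$$\chi(y)=\varphi'(y)\int_0^y\frac{e^{-cs}}{\varphi'(s)^2}\int_{-\infty}^se^{cr}\varphi'(r)F(r)\,dr\,ds .$$
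Then $\mathcal L\chi=F$. We have $F=O(e^{\mu y})$ at $-\infty$ and $F=O(e^{-cy})$ at $+\infty$. The inner integral is therefore $O(e^{(c+2\mu)s})$ at $-\infty$ and, by orthogonality, $O(e^{-\nu s})$ at $+\infty$. Hence $\chi$ and $\chi'$ are $O(|y|e^{\mu y})$ at $-\infty$ and $O(e^{-cy})$ at $+\infty$.

Set
$$\eta_j(t)=-\frac1\mu\log\frac{(\kappa t)^{j-1}}{(j-1)!},\qquad \varepsilon_j=\frac{j-1}{\kappa t},\qquad y_j=z-\eta_j .$$
Then $\dot\eta_j=-(\kappa/\mu)\varepsilon_j$, and $e^{\mu y_{j-1}}=\varepsilon_je^{\mu y_j}$ for $j\ge2$. Write $\varphi_j=\varphi(y_j)$, and likewise $\chi_j$ and $G_j$. Define
$$S_N=\sum_{j=1}^N\varphi_j,\qquad U_N=S_N+\sum_{j=1}^N\varepsilon_j\chi_j .$$

**Lemma 1.** *There is $\gamma>0$ such that $\|\mathcal NU_N(\cdot,t)\|_\infty\le Ct^{-1-\gamma}$.*

*Proof.* Let $I=f(S_N)-\sum f(\varphi_j)$. From $\mathcal L\chi=F$ and Taylor's formula,
$$\mathcal NU_N=-I-\sum_j\varepsilon_jG_j+\sum_j\varepsilon_j\big(f'(\varphi_j)-f'(S_N)\big)\chi_j+O(t^{-2}).\tag{5}$$
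Fix a small $\epsilon>0$. The exponent $\gamma$ is taken small in terms of $\epsilon$.

Suppose first that $|y_j|\ge\epsilon\log t$ for all $j$. Both sums in (5) are $O(t^{-1-\gamma})$ by exponential decay. Let
$$d_j=\operatorname{dist}(\varphi_j,2\pi\mathbb Z)\le C\min(e^{\mu y_j},e^{-\nu y_j}).$$
Periodicity and the inequality $|f(A+B)-f(A)-f(B)|\le C|A||B|$ give $|I|\le C\sum_{i<j}d_id_j$. For $i<j$ we have $d_i\le Ct^{-1}e^{\mu y_j}$, so
$$d_id_j\le Ct^{-1}\min(e^{2\mu y_j},e^{-cy_j})=O(t^{-1-\gamma}).$$

Suppose next that $|y_j|\le\epsilon\log t$ for some $j$. The terms with index $i\ne j$ in the two sums are again $O(t^{-1-\gamma})$. Put $e_i=\varphi_i-2\pi$ for $i<j$ and $e_i=\varphi_i$ for $i>j$. Then
$$e_{j-1}=-a\varepsilon_je^{\mu y_j}+O(t^{-2+2\mu\epsilon}),$$
$$e_i=O(t^{-2+\mu\epsilon})\ \ (i<j-1),\qquad e_i=O(t^{-\nu/\mu+\nu\epsilon})\ \ (i>j).$$
Since $\nu>\mu$, for small $\epsilon$ we obtain
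$$I=\big(f'(\varphi_j)-f'(0)\big)\sum_{i\ne j}e_i+O\Big(\sum_{i\ne j}e_i^2\Big)=-\varepsilon_jG_j+O(t^{-1-\gamma}).$$
Also $f'(\varphi_j)-f'(S_N)=O(t^{-\gamma})$. Inserting these in (5) proves the lemma. ∎

### 2.2. Holding back infinitely many kinks

**Lemma 2.** *After decreasing $\gamma$, there are a smooth curve $z_*(t)$ and a continuous function $W_N(z,t)$, which is $C^2$ in $z$ and $C^1$ in $t$ on each side of the curve, with the following properties.*

1. *$\mathcal NW_N\ge-Ct^{-1-\gamma}$ off the curve, and $\partial_zW_N(z_*-,t)>\partial_zW_N(z_*+,t)$.*
2. *As $t\to\infty$, $z_*-\eta_N\to-\infty$ and $\sup_{z\ge z_*}|W_N-S_N|\to0$. Moreover $W_N\ge2\pi N$ for $z\le z_*$.*
3. *$W_N(z,t)\ge s$ whenever $s\ge0$ and $z\le-C(\log^2t+\log(1+s))$.*
4. *Both $V=U_N$ and $V=W_N$ satisfy $V_z\le C/t$. For each $\rho>0$ there is $\ell>0$ such that, for large $t$, $V_z\le-\ell$ wherever $\operatorname{dist}(V,2\pi\mathbb Z)\ge\rho$.*

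*Proof.* Let $h=t^{-(1+\delta)/2}$, where $\delta\in(0,1/2)$ is fixed below. Define $z_*$ by $\mu ae^{\mu(z_*-\eta_N)}=h$. Then $z_*=O(\log t)$ and $\dot z_*=O(1/t)$.

**The part $z\ge z_*$.** Put $\beta(t)=2\pi N-U_N(z_*,t)$. Since $1/t=o(h)$,
$$\beta\sim h/\mu,\qquad \dot\beta=O(h/t),\qquad -\partial_zU_N(z_*,t)\sim h .$$
Set $W_N=U_N+\zeta$, where $\zeta=\beta e^{-\nu(z-z_*)}$. We have $\zeta_{zz}+c\zeta_z+f'(0)\zeta=0$ and $|U_N-2\pi N|\le C(he^{\mu(z-z_*)}+1/t)$. Therefore
$$|\mathcal NW_N-\mathcal NU_N|\le|\zeta_t|+C\zeta^2+C|U_N-2\pi N|\,\zeta\le Ch^2=Ct^{-1-\delta}.$$
Moreover $W_N(z_*,t)=2\pi N$ and $-\partial_zW_N(z_*+,t)\sim(1+\nu/\mu)h$.

**The part $z\le z_*$.** Here we prescribe the slope as a function of the height. Let $P$ be the $2\pi$-periodic function with $P(\varphi)=-\varphi'$ and $P(0)=0$. It is comparable to $\operatorname{dist}(\cdot,2\pi\mathbb Z)$, and $(P^2/2)'=cP-f$. For $s\ge0$ define
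$$Q=h^{1-\delta}(e^s-1+h)^\delta,\qquad g=\log(1+Q),\qquad p=\sqrt{P^2+g^2},\qquad Y(s,t)=\int_0^s\frac{ds'}{p(s',t)} .$$
Since $g\sim\delta s$ as $s\to\infty$, the map $Y(\cdot,t)$ is a bijection of $[0,\infty)$. Define
$$W_N\big(z_*(t)-Y(s,t),t\big)=2\pi N+s .$$
Then $-\partial_zW_N(z_*-,t)=\log(1+h)\le h$, which gives the corner condition in property 1. We need three estimates.

First,
$$g_s=\frac{Q}{1+Q}\cdot\frac{\delta e^s}{e^s-1+h}.$$
Using $Q/(1+Q)\le g$ and $P\le C(1-e^{-s})$ gives $Pg_s\le C\delta g$. Using $Q/(1+Q)\le\min(1,e^s-1+h)$ gives $g_s\le3\delta$. These constants do not depend on $\delta$ or $t$, so we can fix $\delta$ such that
$$pg_s\le cg/4.\tag{6}$$

Second, $Q\ge h^{1-\delta}\min(s,1)$ and $P\le C\min(s,1)$. Hence
$$(g/p)^2\ge C^{-1}h^{2-2\delta}=C^{-1}t^{-1+\delta^2}.\tag{7}$$

Third, $g\ge h/2$, so the integral of $1/p$ over any period is at most $C\log t$. For $s\ge C\log t$ we have $g\ge\delta s/2$. Also $|Q_t|\le Q/t$, so $|g_t|\le\min(g,1)/t$. Consequently
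$$Y\le C\big(\log^2t+\log(1+s)\big),\qquad |Y_t|\le\frac1t\int_0^\infty\min\Big(\frac1p,\frac1{g^2}\Big)ds\le\frac{C\log^2t}{t}.\tag{8}$$

Now $\partial_zW_N=-p$, $\partial_z^2W_N=cP-f+gg_s$ and $\partial_tW_N=p(\dot z_*-Y_t)$. Since $p-P\ge g^2/(2p)$, estimates (6)–(8) give, for large $t$,
$$\mathcal NW_N=p(\dot z_*-Y_t)+c(p-P)-gg_s\ \ge\ p\Big(\frac c4\frac{g^2}{p^2}-\frac{C\log^2t}t\Big)\ \ge\ 0 .$$

This proves property 1. Property 2 holds by construction, and property 3 follows from (8). For $W_N$ on $z\le z_*$, property 4 follows from $p\ge P$. In the remaining cases $V=S_N+o(1)$ and $V_z\le\sum\varphi_j'+C/t$. If $V$ is $\rho$-far from $2\pi\mathbb Z$, some $|y_j|$ is bounded in terms of $\rho$, and property 4 follows. ∎

### 2.3. Comparison

Fix $\rho,\lambda>0$ such that $f'\le-3\lambda$ on $[-3\rho,3\rho]$. We absorb the errors by the method of Fife and McLeod [FM]. Below, $o(1)$ refers to $t\to\infty$ and is uniform in $z\in\mathbb R$.

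**Lemma 3.** *There are $T_N$ and $K_N$ with the following property. Let $T\ge T_N$, $0<q_0\le\rho$ and $\Delta=K_N(q_0+T^{-\gamma})$.*

*(a) If a solution $v$ of $\mathcal Nv=0$, of at most exponential growth, satisfies $v(z,t_0)\ge U_N(z-z_0,T)-q_0$ for all $z$, then*
$$v(z,t)\ge S_N(z-z_0+\Delta,t)-o(1).$$

*(b) Let $v$ also satisfy (4), and let $t_0$ be large in terms of $N$, $T$, $C_0$, $\epsilon_0$ and a lower bound for $z_0$. If $v(z,t_0)\le W_N(z-z_0,T)+q_0$ for $z\ge-\epsilon_0t_0$, then*
$$\min\{v(z,t),2\pi N\}\le S_N(z-z_0-\Delta,t)+o(1).$$

*Proof.* Let $r(\tau)=C\tau^{-1-\gamma}$ bound the errors in Lemmas 1 and 2, and put $K=(\lambda+\|f'\|_\infty)/\ell$. For $\tau\ge T$ solve
$$\dot q=-\lambda q+r,\quad q(T)=q_0,\qquad \dot\sigma=Kq,\quad\sigma(T)=0 .$$
For suitable $T_N$ and $K_N$ we have $0<q\le2\rho$, $q\to0$ and $0\le\sigma\le\Delta$.

The function $\overline v=W_N(z-z_0-\sigma(\tau),\tau)+q(\tau)$ satisfies
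$$\mathcal N\overline v\ge q\,(-K\partial_zW_N-\lambda)+f(W_N)-f(W_N+q).$$
Where $W_N$ is within $\rho$ of $2\pi\mathbb Z$, the right side is at least $q(2\lambda-KC/\tau)\ge0$. Elsewhere it is at least $q(K\ell-\lambda-\|f'\|_\infty)=0$. The corner is concave, so no smooth function can touch it from below. Thus $\overline v$ is a supersolution. In the same way, $U_N(z-z_0+\sigma,\tau)-q$ is a subsolution.

Compare these functions with $v$, taking $\tau=T+t-t_0$. In (b) we compare on the region $z\ge-\epsilon_0t$. If $t_0\ge T$, then $\tau\le t$. So for large $t_0$, Lemma 2(3) and (4) give $\overline v\ge C_0t\ge v$ on the lateral boundary.

Finally, $S_N$ is decreasing and uniformly Lipschitz in $z$, and $\eta_j(\tau)-\eta_j(t)\to0$. This gives (a). It also gives (b), by Lemma 2(2) and the fact that $S_N=2\pi N-o(1)$ to the left of $z_*$. ∎

### 2.4. Completion of the proof

**Step 1: the tails and a lower bound.** Let $\dot\alpha=f(\alpha)$ and $\Lambda=k^2+\|f'\|_\infty$. The functions $\alpha(t)+Ce^{\pm kx+\Lambda t}$ are supersolutions of (1), and the functions $\alpha(t)-Ce^{\pm kx+\Lambda t}$ are subsolutions. The hypotheses on $u_0$ therefore imply, as $t\to\infty$,
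$$\limsup_{x\to\infty}|u(x,t)|=o(1),\qquad \liminf_{x\to-\infty}u(x,t)\ge2\pi n-o(1).\tag{9}$$

Suppose that $u\ge-2\pi i-o(1)$ for an integer $i\ge1$; this holds for some $i$. By (9), Lemma 3(a) with $N=1$ applies to $u+2\pi i$ and to its reflection in $x$. Hence
$$u+2\pi i\ge\varphi(-|x|-ct+C)-o(1)=2\pi-o(1).$$
By induction on $i$, we get $u\ge-o(1)$.

**Step 2: bounded errors.** Take $q_0=\rho$, then $T$ large, then $t_0$ large. By Step 1 and Lemma 2, the hypothesis of Lemma 3(a) holds with $N=n$ and $z_0$ very negative. The hypothesis of Lemma 3(b) holds with any fixed $N$ and $z_0$ very large. Thus, for every $N$,
$$v\ge S_n(z+C,t)-o(1),\qquad \min\{v,2\pi N\}\le S_N(z-C_N,t)+o(1).\tag{10}$$

**Step 3: choice of $x_0$.** By (10) with $N=2$ and parabolic estimates, some sequence of time translates of $v$ converges locally uniformly to a solution lying between two translates of $\varphi$. By [FM], that solution converges to some $\varphi(\cdot-x_0)$. A diagonal argument gives times $s_i\to\infty$ with $v(\cdot,s_i)\to\varphi(\cdot-x_0)$ locally uniformly. By (10), this convergence is uniform on every half-line $[-R,\infty)$, and $v(\cdot,s_i)\ge\varphi(\cdot-x_0)-o(1)$ on $\mathbb R$.

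Now fix an arbitrarily small $q_0>0$.

**Step 4: the sharp lower bound.** For a large $i$ and some $R$, we have $v(\cdot,s_i)\ge\varphi(\cdot-x_0)-q_0/2$ on $\mathbb R$ and $v(\cdot,s_i)\ge2\pi n-q_0/2$ on $(-\infty,-R]$.

Choose $T$ so large that $T^{-\gamma}\le q_0$, that $U_n(\cdot,T)\le2\pi n+q_0/2$, and that $U_n(z-x_0,T)\le\varphi(z-x_0)+q_0/2$ for $z\ge-R$. Lemma 3(a) gives
$$v\ge S_n(z-x_0+2K_nq_0,t)-o(1).$$

**Step 5: the sharp upper bound.** Fix a large $T$ with $T^{-\gamma}\le q_0$ and $W_n(\cdot,T)\ge\varphi-q_0/2$. We claim that, for all large $i$,
$$v(z,s_i)\le W_n(z-x_0,T)+q_0\qquad(z\ge-\epsilon_0s_i).$$
We check this on three regions.

- By (4) and Lemma 2(3), it holds for $z\le-C'\log s_i$, with $C'$ independent of $i$.
- Choose $N$ with $(N-1)/\mu>C'$. By (10), $v(z,s_i)<2\pi N$ for $z\ge-C'\log s_i$. Choose $R$ with $W_n(z-x_0,T)\ge2\pi N$ for $z\le-R$. The claim follows on $[-C'\log s_i,-R]$.
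- On $[-R,\infty)$ it follows from Step 3.

Lemma 3(b) now gives
$$\min\{v,2\pi n\}\le S_n(z-x_0-2K_nq_0,t)+o(1).$$

Since $q_0$ was arbitrary, Steps 4 and 5 prove (2). Every solution of $u(\xi,t)=(2j-1)\pi$ therefore lies within $o(1)$ of $X_j(t)$. By parabolic estimates, $u_x$ tends to $\varphi'(0)<0$ there. This proves the statements about $\xi_j$.

**Sharpness.** Solve $\Psi''+c\Psi'+f(\Psi)=0$ on $z\le0$ with $\Psi(0)=0$ and $\Psi'(0)=-2\|f\|_\infty/c$. Integrating $(e^{cz}\Psi')'=-e^{cz}f(\Psi)$ gives
$$\|f\|_\infty/c\le-e^{cz}\Psi'(z)\le3\|f\|_\infty/c .$$
Let $u_0=\Psi$ on $z\le0$ and $u_0=0$ on $z>0$. This datum satisfies the hypotheses with $k=c$, for every $n$. Its corner is convex, so it is a stationary subsolution of $\mathcal N$. Thus $v(z,t)\ge u_0(z)>2\pi$ for some fixed $z$ and all $t$. But (2) would force $v(z,t)\to\varphi(z-x_0)<2\pi$. ∎

## 3. Proof of Theorem B and Corollary C

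Write $\mathcal E=\mathcal E_M$. By parabolic estimates, each derivative of positive order is bounded uniformly on $\mathcal E$. So $\mathcal E$ is compact and metrizable. For $u\in\mathcal E$ put
$$w_{y,\tau}(x,t)=u(x+y,t+\tau)-u(x,t)-2\pi .$$
This function solves a linear equation $w_t=w_{xx}+B(x,t)w$. A *multiple zero* is a point where $w=w_x=0$. Call $u$ *untangled* if each $w_{y,\tau}$ either vanishes identically or has no multiple zero.

We balance the loss of zeros against their flux, as in [S1], and use the planar projection $(u,u_x)$, as in [FMP]. The new step is to show that the flux of zeros from spatial infinity vanishes. This rests on the following uniform integrability estimate.

### 3.1. Counting zeros

Let $B_R$ be the closed disc of radius $R$ about the origin of the $(y,\tau)$-plane.

**Lemma 4.** *Every $u\in\mathcal E$ is real-analytic. Let $I$ be a horizontal or vertical unit segment in the $(x,t)$-plane, and let $n_{y,\tau}(I)$ be the number of zeros of $w_{y,\tau}$ on $I$. Then*
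$$\int_{B_R}n_{y,\tau}(I)^2\,dy\,d\tau\le C_R,$$
*with $C_R$ independent of $u$ and $I$.*

*Proof.* We first recall the standard proof of uniform analyticity (cf. [T]). The functions $f$ and $f'$ are holomorphic and bounded on a strip $|\operatorname{Im}u|\le r_0$. Let $\mathsf G_t$ be the heat kernel. On the complex domain
$$0<|t|<t_*,\qquad|\arg t|<\pi/4,\qquad|\operatorname{Im}x|<|t|^{1/2},$$
write Duhamel's formula as
$$u(x,t)=\big(\mathsf G_t*u(\cdot,0)\big)(x)+t\int_0^1\!\!\int_{\operatorname{Im}x'=s\operatorname{Im}x}\mathsf G_{(1-s)t}(x-x')f(u(x',st))\,dx'\,ds .$$
The kernels have uniformly bounded $L^1$ norms on these contours. The first term is within $CM|t|^{1/2}$ of $u(\operatorname{Re}x,0)$. For small $t_*$, the right side is therefore a contraction on the holomorphic functions within distance $r_0$ of $u(\operatorname{Re}x,0)$. By translation, $u$ extends to a complex polydisc of fixed radius about every real point, with uniformly bounded oscillation there.

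So $w$ is holomorphic and uniformly bounded in a fixed complex neighbourhood of $\mathbb R^2\times B_R$, as a function of $(x,t,y,\tau)$. Let $o$ be an endpoint of $I$. Jensen's inequality gives
$$n_{y,\tau}(I)\le C\big(1+\big|\log|w_{y,\tau}(o)|\big|\big).$$

For a unit vector $e$, consider $\psi(r)=w_{re}(o)$. It is holomorphic and uniformly bounded near $[0,R]$, and $\psi(0)=-2\pi$. By Jensen's inequality it has boundedly many zeros $r_i$ in a smaller neighbourhood of $[0,R]$. On that neighbourhood, $\psi/\prod(r-r_i)$ is bounded and zero-free, and its modulus at $0$ is bounded below. Harnack's inequality gives $|\psi(r)|\ge C^{-1}\prod|r-r_i|$ on $[0,R]$. Hence $\int_0^R\log^2|\psi|\,dr\le C$. Integrating in polar coordinates finishes the proof. ∎

We use Sturm's local description of zeros [AF, §5]. Let $w\not\equiv0$ be an analytic solution of $w_t=w_{xx}+Bw$, with $B$ analytic. Each zero $(x_1,t_1)$ has a finite order $m$ in $x$. Near $x_1$, the function $w(\cdot,t)$ has exactly $m$ zeros for $t$ slightly below $t_1$, and exactly $m \bmod 2$ zeros for $t$ slightly above $t_1$. All these zeros are simple. This has two consequences.

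**(Z1)** The number of multiple zeros inside a rectangle is at most the number of zeros on its bottom and its two vertical sides. Indeed, the zero count on horizontal sections drops at each interior multiple zero. It can rise only at a zero on a vertical side, and then by at most one.

**(Z2)** If $w_{y,\tau}\not\equiv0$ has a multiple zero, so does $w_{y',\tau'}$ for all nearby $(y',\tau')$. Indeed, take a small rectangle with no zeros on its vertical sides, only simple zeros on its top and bottom, and fewer zeros on the top. These properties persist under perturbation, and they force a multiple zero.

Let $\mathfrak m$ be a time-invariant probability measure on $\mathcal E$. Define
$$J_R(x)=\int_{\mathcal E}\int_{B_R}n_{y,\tau}(\{x\}\times[0,1])\,dy\,d\tau\,d\mathfrak m .$$
Define $D_R(x_1,x_2)$ in the same way, counting multiple zeros in $(x_1,x_2)\times[0,1)$ instead. Apply (Z1) to $[x_1,x_2]\times[-1,T]$, integrate, divide by $T$ and let $T\to\infty$. Lemma 4 controls the bottom side, and we obtain
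$$D_R(x_1,x_2)\le J_R(x_1)+J_R(x_2)\le C_R'.\tag{11}$$
By Fubini's theorem, time invariance and (Z2),
$$D_R\equiv0\text{ for all }R\quad\Longrightarrow\quad\mathfrak m\text{-almost every }u\text{ is untangled}.\tag{12}$$

### 3.2. Untangled solutions

Call a continuous curve $\Gamma:\mathbb R\to\mathbb R\times[-M,M]$ *spanning* if its first coordinate tends to $-\infty$ at one end and to $+\infty$ at the other. Put $H_\Gamma(s)=\max\{p:(s,p)\in\Gamma\}$.

**(J)** If $\Gamma_1$ and $\Gamma_2$ are disjoint spanning curves, then $H_{\Gamma_1}-H_{\Gamma_2}$ has a constant strict sign.

The difference never vanishes. If it changed sign, we could assume that it is positive at $s$ and negative at some $s'>s$. Form one path by descending vertically at $s$ to $\Gamma_1$ and following $\Gamma_1$ to its right end. Form another by descending at $s'$ to $\Gamma_2$ and following $\Gamma_2$ to its left end. These paths are disjoint, but their endpoints on the boundary of a large rectangle interlace. This contradicts the Jordan curve theorem.

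**Lemma 5.** *If $\mathfrak m$ is time-invariant and almost every $u$ is untangled, then almost every $u$ is an equilibrium or is rotating.*

*Proof.* By ergodic decomposition we may assume that $\mathfrak m$ is ergodic. The mean of $u_{xt}$ vanishes, so $\omega=\int u_t(x,0)\,d\mathfrak m$ does not depend on $x$.

*Case $\omega=0$.* We use the energy argument of [GS]. Write $f=\bar f+V'$, with $\bar f$ constant and $V$ periodic. Then
$$\partial_t\big(u_x^2/2-V(u)\big)=(u_xu_t)_x-u_t^2+\bar fu_t .$$
Hence $\Phi(x)=\int (u_xu_t)(x,0)\,d\mathfrak m$ satisfies
$$\Phi'(x)=\int u_t(x,0)^2\,d\mathfrak m\ge\Phi(x)^2/M^2\qquad\text{on }\mathbb R .$$
A nonzero value of $\Phi$ would force blow-up at a finite $x$. So $\Phi\equiv0$, and $u_t\equiv0$ almost surely.

*Case $\omega\ne0$.* Almost surely $u(0,t)/t\to\omega$ as $t\to\pm\infty$. Thus $\Gamma(t)=(u(0,t),u_x(0,t))$ is spanning.

Suppose that $u$ is untangled and not rotating. Then no $w_{0,\tau}$ has a multiple zero, so $\Gamma$ is disjoint from $\Gamma-(2\pi,0)$. By (J), the bounded sequence $H_\Gamma(2\pi j)$, $j\in\mathbb Z$, is strictly monotone. Consider the bounded measurable function
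$$u\mapsto H_\Gamma\big(2\pi\lfloor u(0,0)/2\pi\rfloor\big),$$
which is unchanged when $2\pi$ is added to $u$. Along the time orbit of $u$, it has different limits as $t\to+\infty$ and $t\to-\infty$. Forward and backward Birkhoff averages agree almost surely, so such $u$ form a null set. ∎

### 3.3. Proof of Theorem B

**Part 2.** Space invariance and (11) give $L\,D_R(0,1)\le D_R(0,L)\le C_R'$ for all $L\in\mathbb N$. So $D_R\equiv0$. By (12) and Lemma 5, almost every $u$ is untangled, and is an equilibrium or is rotating.

By Birkhoff's theorem in $x$, the bounded function $A(x)=\sup_tu_x(x,t)$ is almost surely not strictly monotone. Fix such a $u$ which is untangled and rotating, with period $T$. Then $A$ is continuous and has a local extremum. So there are points $x_i$ and numbers $0\ne y_i\to0$ with $A(x_i+y_i)=A(x_i)$.

The spanning curves $t\mapsto(u,u_x)(x,t)$ at $x=x_i$ and at $x=x_i+y_i$ have the same maximal height. By (J) they intersect. Hence, for some $\tau_i$, the function
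$$u(\cdot+y_i,\cdot+\tau_i)-u=w_{y_i,\tau_i+T}$$
has a multiple zero, and so vanishes identically. The $\tau_i$ are bounded, since $|u(0,\tau_i)-u(0,0)|\le M|y_i|$ and $u$ is rotating.

The closed group of translations preserving the real-valued function $u$ is therefore not discrete. It contains a line, and this line is not the $t$-axis. Hence $u=\Theta(t-\lambda x)$, where $\Theta'=\lambda^2\Theta''+f(\Theta)$ and $\Theta(s+T)=\Theta(s)+2\pi$.

The continuous function $r\mapsto\min_s(\Theta(s+rT)-\Theta(s))$ equals $2\pi$ at $r=1$. If it vanished at some $r>0$, uniqueness for the ODE would make $\Theta$ periodic, which is impossible. So it is positive for all $r>0$, and $\Theta$ is strictly monotone.

**Part 1.** Let $\mathfrak m_L$ be the average of the spatial translates of $\mathfrak m$ over $[0,L]$. Along a sequence $L\to\infty$, these measures converge weakly to a measure $\bar{\mathfrak m}$ invariant in space and time. Consider the closed set
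$$\mathcal Z=\{(u,y,\tau)\in\mathcal E\times B_R:\ w_{y,\tau}\text{ has a zero on }\{0\}\times[0,1]\}.$$

For a wave train, membership in $\mathcal Z$ forces $\tau-\lambda y=T$. For an equilibrium it forces $u(y)-u(0)=2\pi$, which by analyticity holds for only finitely many $|y|\le R$. So part 2 gives $(\bar{\mathfrak m}\otimes\mathrm{Leb})(\mathcal Z)=0$.

Since $\mathcal Z$ is closed, $(\mathfrak m_L\otimes\mathrm{Leb})(\mathcal Z)\to0$ along the sequence. By the Cauchy–Schwarz inequality and Lemma 4,
$$\frac1L\int_0^LJ_R(x)\,dx\le\big(C_R\,(\mathfrak m_L\otimes\mathrm{Leb})(\mathcal Z)\big)^{1/2}\to0 .$$
Thus $\liminf_{x\to+\infty}J_R(x)=0$, and the same argument applies at $-\infty$. Since $D_R$ increases with the interval, (11) gives $D_R\equiv0$. Now (12) and Lemma 5 prove part 1.

**Part 3.** Let $\mathcal P$ be the set of states lying on equilibria or rotating orbits. An invariant measure of the semiflow on $\mathcal K_d$ lifts, by the natural extension, to a time-invariant measure on $\mathcal E_{M(d)}$. By part 1 it is carried by $\mathcal P$.

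The same holds for a measure invariant under the time-one map, as one sees by lifting it and averaging over $t\in[0,1]$. An ergodic measure of the time-one map is therefore carried by a single equilibrium or closed orbit. On a closed orbit the map is a rotation, so the measure has zero entropy. The variational principle gives zero topological entropy. ∎

### 3.4. Proof of Corollary C

Every weak limit of the time averages of $\delta_{u(\cdot,t)}$ is an invariant measure on $\mathcal K_d$, so it is carried by $\mathcal P$. This proves part 1.

For part 2, recall that $u(\cdot,t)$ remains first nonincreasing and then nondecreasing [PRU, proof of Proposition 2]. Since $u_t$ is bounded for large $t$, there is $\tau_*>0$ with $t_{j+1}-t_j\ge\tau_*$ for large $j$.

Suppose that the conclusion fails. The summands are bounded, so they exceed some $\epsilon>0$ on a set $\mathcal J$ of indices with positive upper density. Let $\mathcal B$ be the compact set of limit points of $u(\cdot,t_j+s)$, for $0\le s\le\tau_*$ and $j\to\infty$ in $\mathcal J$. The corresponding times have positive upper density. So some weak limit of the time averages gives $\mathcal B$ positive mass, and $\mathcal B$ meets $\mathcal P$.

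Hence, along a subsequence of $\mathcal J$, the functions $u(\cdot,t_j+\cdot)-2\pi j$ converge to an entire solution $v$ that passes through $\mathcal P$. By analyticity, $v$ is an equilibrium or is rotating. We may also assume that $p_{j+i}\to q_i$ and $t_{j+i}-t_j\to\tau_i$ for $i=0,1,2$. Then
$$v(q_i,\tau_i)=\min v(\cdot,\tau_i)=(2i-1)\pi .$$
So $v$ is not an equilibrium, and it is rotating with some period $T$.

Since $f(\pi)=2f_0>0$, comparison with spatially constant solutions shows that $\inf_xv(x,t)$ takes each value $(2i-1)\pi$ only once. Thus $\tau_1-\tau_0=\tau_2-\tau_1=T$.

The profile $v(\cdot,\tau_0)$ is not constant, because spatially constant solutions are bounded. It is analytic and its sublevel sets are intervals, so it has only one minimum point. Thus $q_1=q_0$. The summands therefore tend to zero along the subsequence, a contradiction. ∎
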